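\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\advance\textwidth30mm \advance\hoffset-15mm
\advance\textheight30mm \advance\voffset-15mm

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{probA}{Problem~A}
\newtheorem*{probB}{Problem~B}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Extremizers in the sign uncertainty principle]
{Singularities and smoothness of extremizers in the sign uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We answer in the negative the question of whether the sharp constant in the
uncertainty principle of Bourgain, Clozel, and Kahane is always attained by a
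Schwartz function. Let $a=A_{+}(1)$ be the sharp constant on the line. We prove
that every extremizer $f$ is nondifferentiable at each point of $a\Z$, that
\[
\int_{\R}|x|^{\beta}|f(x)|\,dx<\infty\quad\Longleftrightarrow\quad \beta<1
\qquad(\beta\ge0),
\]
and that the zero set of $f$ has Hausdorff dimension at least $2/3$.

We also show that in every dimension $d\ge2$, and for both signs, all
extremizers belong to $C^{2}$ and have a finite second moment.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The sign uncertainty problem}
Bourgain, Clozel, and Kahane \cite{BCK10} discovered that a function and its
Fourier transform, both nonpositive at the origin, cannot both become
nonnegative too early. We state their extremal problem together with its
companion, introduced by Cohn and Gon\c{c}alves \cite{CG19}.

Let $d\in\N$ and $s\in\{+1,-1\}$. We write
\[
\wh f(\xi)=\int_{\R^{d}}f(x)e^{-2\pi i\langle x,\xi\rangle}\,dx,\qquad
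r(f)=\inf\{r\ge0\colon f(x)\ge0\ \text{for}\ |x|\ge r\}.
\]
Let $\mathcal{E}_{s}(\R^{d})$ be the cone of real even continuous functions $f$
such that $f,\wh f\in L^{1}(\R^{d})$ and both $r(f)$ and $r(s\wh f\,)$ are
finite. A nonzero $f\in\mathcal{E}_{s}(\R^{d})$ is called admissible if
$\wh f(0)\le0$ and $sf(0)\le0$.

\begin{probA}
Find
\[
A_{s}(d)=\inf\sqrt{r(f)\,r(s\wh f\,)},
\]
where $f$ runs over the admissible functions.
\end{probA}

The original problem corresponds to $s=+1$. After a dilation, any function
attaining the infimum satisfies $r(f)=r(s\wh f\,)=A_{s}(d)$. We reserve the word
\emph{extremizer} for admissible functions normalized in this way. If $f$ is an
extremizer, then so is $s\wh f$.

It is known that $0<A_{s}(d)<\infty$ and that there is an extremizer with
$\wh f=sf$; see \cite[Theorem~3]{GOS17} and \cite[Theorem~1.4]{CG19}.
Gon\c{c}alves, Oliveira e Silva, and Steinerberger \cite[Theorem~2]{GOS17}
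proved that $0.2025\le A_{+}(1)^{2}\le0.353$, so that
\begin{equation}\label{a-bound}
A_{+}(1)<0.6.
\end{equation}
These are the only facts about Problem~A that our proofs use.

Schwartz extremizers have been found for $(s,d)=(-1,8)$, $(-1,24)$, $(+1,12)$
\cite{Vi17,CKMRV17,CG19}, and recently for $(s,d)=(-1,2)$, where Xu \cite{Xu26}
derived one from the planar packing certificate \cite{Op26}. Restricting
Problem~A to the Schwartz class does not change the infimum. This was shown by
Gon\c{c}alves, Oliveira e Silva, and Ramos \cite{GOR21} for $(s,d)=(+1,1)$ and
by Xu \cite{Xu26} in general. These two theorems concern minimizing sequences.
They leave open the following question; see \cite[Sec.~1]{Ed25},
\cite[Sec.~1.2]{Xu26}, and also \cite[Sec.~1]{GOR21}.

\begin{probB}
Is the infimum in Problem~A attained by a Schwartz function in every dimension?
\end{probB}

Our main result shows that the answer is negative for the original problem on
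the line, where there is not even a differentiable extremizer. It also gives
the exact order of smoothness and decay of all extremizers.

\begin{thm}\label{thm-main}
Let $d=1$, $s=+1$, $a=A_{+}(1)$, and let $f$ be any extremizer.

\smallbreak
\textup{(i)} There is $c\in(0,\infty)$ such that
\begin{equation}\label{corner}
\limsup_{t\to0+}\frac{2f(ka)-f(ka+t)-f(ka-t)}{2t}=c\quad\text{for all}\quad
k\in\Z.
\end{equation}
In particular, $f$ is not differentiable at any point of $a\Z$.

\smallbreak
\textup{(ii)} The function $f(x+a)-f(x)$ belongs to $C^{1}(\R)$, and
\begin{equation}\label{zyg}
\sup_{x\in\R}|f(x+t)+f(x-t)-2f(x)|=O(t),\quad t\to0+.
\end{equation}

\smallbreak
\textup{(iii)} One has
\begin{equation}\label{tails}
0<\limsup_{R\to\infty}R\int_{|x|\ge R}f(x)\,dx<\infty,\qquad
\int_{|x|\ge R}f(x)\sin^{2}(\pi ax)\,dx=O(R^{-5/3}).
\end{equation}
For $\beta\ge0$, the function $|x|^{\beta}f(x)$ is integrable if and only if
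$\beta<1$.
\end{thm}

Such singularities occur only on the line.

\begin{thm}\label{thm-C2}
Let $d\ge2$ and $s=\pm1$. Then every extremizer $f$, radial or not, satisfies
\[
f\in C^{2}(\R^{d}),\qquad\int_{\R^{d}}|x|^{2}|f(x)|\,dx<\infty.
\]
\end{thm}

\begin{rem}
(1) By \eqref{corner}, $f(ka)>0$ for $|k|\ge2$. By \eqref{tails}, the part of
$f$ responsible for its slow decay lies near the dual lattice $a^{-1}\Z$.

(2) The condition $d\ge2$ in Theorem~\ref{thm-C2} is necessary for both signs.
For $s=-1$ this is seen from the known extremizer
$(\pi x)^{-2}\sin^{2}\pi x-(1-|x|)_{+}$; see \cite{GOR21}. We do not decide
whether Schwartz extremizers exist for all $d\ge2$.
\end{rem}

\subsection{Zeros of extremizers}
By \cite[Theorem~4]{GOS17}, an extremizer for $A_{+}(1)$ has infinitely many
zeros after its last sign change. We show that the zero set is much larger, in
contrast with the function of \cite{CG19} in $\R^{12}$, which vanishes only at a
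discrete set of radii.

\begin{thm}\label{thm-zeros}
Let $d=1$, $s=+1$, and $a=A_{+}(1)$. There is a symmetric perfect set
$Z\subset\{|x|\ge a\}$ such that $a\in Z$ and all extremizers vanish on $Z$.
Moreover,

\smallbreak
\textup{(i)} if an open interval $I$ meets $Z$, then $I\cap Z$ has positive
$2/3$-dimensional Hausdorff measure;

\smallbreak
\textup{(ii)} for each $\varepsilon>0$, the set
$\{y\in[-R,R]\colon\dist(y,Z)>\varepsilon\}$ has Lebesgue measure $o(R)$ as
$R\to\infty$.
\end{thm}

\begin{rem}
On the basis of numerical experiments, it was conjectured in
\cite[Conjecture~1.7]{GOR23} that extremizers for $A_{+}(1)$ vanish on a
sequence of intervals. Theorem~\ref{thm-zeros} supports this conjecture but does
not prove it. The value of $A_{+}(1)$ also remains unknown.
\end{rem}

Let us indicate why a smooth extremizer $f=\wh f$ on the line cannot exist. The
optimality of $a$ yields a quadrature formula $h(0)=\int h\,d\mu$ for Schwartz
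functions $h=\wh h$, where $\mu\ge0$ is an even measure carried by the zeros of
$f$ in $\{|x|\ge a\}$. Applied to translates of $f$, it gives
$f''(0)\ge2wf''(a)$ with $w=\mu(\{a\})$. Positive definite functions
concentrated near $a\Z$ show that $2w\le1$. On the other hand, \eqref{a-bound}
forces $f''(0)<\min\{0,f''(a)\}$, and these three inequalities are
incompatible. The full proof shows that $2w=1$ and that the rest of $\mu$ has no
atoms.

\subsection{Structure of the paper}
Section~\ref{sec-aux} contains two lemmas on eventually nonnegative functions.
In Section~\ref{sec-quad} we construct the quadrature formula and prove
Theorem~\ref{thm-C2}. Section~\ref{sec-mom} gives two moment inequalities for
extremizers on the line. They are used in Section~\ref{sec-mu} to describe the
measure $\mu$ and to prove Theorem~\ref{thm-zeros}. Theorem~\ref{thm-main} is
proved in Section~\ref{sec-sing}.

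\section{Notation and auxiliary results}\label{sec-aux}

Integrals with no indicated domain are taken over the whole space, and
$q_{\pm}=\max\{\pm q,0\}$. The letter $C$ denotes positive constants, which may
depend on the functions under consideration but not on the variables $t$ and
$R$. For $t\in\R^{d}$ and $q\in L^{1}(\R^{d})$, set
\[
T^{t}q(x)=\frac{q(x+t)+q(x-t)}{2},\qquad
D_{q}(t)=\int\bigl(1-\cos2\pi\langle t,\xi\rangle\bigr)q(\xi)\,d\xi.
\]
Note that $\wh{T^{t}q}(\xi)=\cos(2\pi\langle t,\xi\rangle)\,\wh q(\xi)$.

The first lemma turns a one-sided estimate into integrability. The argument is
due to Logan \cite{Lo83}; see also \cite[proof of Theorem~3.1]{GIT20} for higher
moments and the Hankel transform, and \cite[Lemma~1]{GOR21}.

\begin{lem}\label{lem-logan}
Let $q\in L^{1}(\R^{d})$ be real and nonnegative outside a ball. If
$\limsup_{t\to0}|t|^{-2}D_{q}(t)\le0$, then $|\xi|^{2}q\in L^{1}(\R^{d})$ and
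$\int|\xi|^{2}q(\xi)\,d\xi\le0$.
\end{lem}

\begin{proof}
Take $t=\tau e_{j}$, where $e_{j}$ is a coordinate vector. The functions
$(1-\cos2\pi\tau\xi_{j})/(2\pi^{2}\tau^{2})$ lie between $0$ and $\xi_{j}^{2}$
and tend to $\xi_{j}^{2}$ as $\tau\to0$. Fatou's lemma gives
$\int\xi_{j}^{2}q_{+}\le\int\xi_{j}^{2}q_{-}$, and the last integral is finite
since $q_{-}$ has compact support. It remains to sum over $j$.
\end{proof}

We also need a quantitative version on the line. For $q\in L^{1}(\R)$ and $t>0$,
put
\begin{equation}\label{def-Psi}
\Psi_{q}(t)=\int\min\{1,t^{2}\xi^{2}\}\,|q(\xi)|\,d\xi
=2t^{2}\int_{0}^{1/t}R\int_{|\xi|\ge R}|q(\xi)|\,d\xi\,dR.
\end{equation}
This function is nondecreasing, and
\begin{equation}\label{Psi-easy}
|D_{q}(t)|\le2\pi^{2}\Psi_{q}(t),\qquad
\int_{|\xi|\ge R}|q|\le\Psi_{q}(1/R),\qquad
\lim_{t\to0+}\frac{\Psi_{q}(t)}{t^{2}}=\int\xi^{2}|q|.
\end{equation}

\begin{lem}\label{lem-tail}
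\textup{(i)} If $q\in L^{1}(\R)$ is real and nonnegative outside a bounded
interval, then
\[
\Psi_{q}(t)\le C\Bigl(t^{2}+\max_{0\le\tau\le t}D_{q}(\tau)\Bigr),\quad t>0.
\]

\textup{(ii)} Let $q\in L^{1}(\R)$ be complex-valued and
$\int_{|\xi|\ge R}|q|=O(R^{-\beta})$ as $R\to\infty$. Then
$|\xi|^{\gamma}q\in L^{1}(\R)$ for $0\le\gamma<\beta$. If $0<\beta<1$, then
$\wh q(t)=\wh q(0)+O(|t|^{\beta})$ as $t\to0$. If $1<\beta<2$, then
$\wh q\in C^{1}(\R)$ and $\wh q(t)=\wh q(0)+\wh q\,'(0)t+O(|t|^{\beta})$.
\end{lem}

\begin{proof}
The function $\kappa(y)=1-\frac{\sin2\pi y}{2\pi y}$ lies between two positive
multiples of $\min\{1,y^{2}\}$, and
\[
\int\kappa(t\xi)|q(\xi)|\,d\xi=\frac1t\int_{0}^{t}D_{q}(\tau)\,d\tau
+2\int\kappa(t\xi)q_{-}(\xi)\,d\xi.
\]
The last term is at most $Ct^{2}$, which proves (i). Part (ii) follows by
summation over the sets $2^{j}\le|\xi|<2^{j+1}$, using
$|e^{i\theta}-1|\le2\min\{1,|\theta|\}$ and
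\begin{equation}\label{exp}
|e^{i\theta}-1-i\theta|\le2|\theta|\min\{1,|\theta|\}
\end{equation}
with $\theta=-2\pi t\xi$.
\end{proof}

\section{A quadrature formula and smoothness for $d\ge2$}\label{sec-quad}

In this section $d$ and $s$ are arbitrary, $a=A_{s}(d)$, and
$E=\{x\in\R^{d}\colon|x|\ge a\}$.

The zeros of extremizers are usually located by an explicit formula with
positive weights, such as the Gauss quadrature for bandlimited functions
\cite{GIT20} or the summation formula attached to an Eisenstein series
\cite{CG19}. We have no explicit formula, and obtain a substitute by duality.
For related duality theorems in the Delsarte problem, see \cite{KLM25}.

\begin{thm}\label{thm-quad}
There is an $O(d)$-invariant nonnegative measure $\mu$ on $E$, with
$\int|x|^{-d-1}\,d\mu<\infty$, that has the following properties.

\smallbreak
\textup{(i)} For every real even Schwartz function $h$,
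\begin{equation}\label{quad}
\int(h+s\wh h)\,d\mu=sh(0)+\wh h(0).
\end{equation}

\textup{(ii)} For every $h\in\mathcal{E}_{s}(\R^{d})$,
\begin{equation}\label{quad-ineq}
\int(h+s\wh h)\,d\mu\le sh(0)+\wh h(0).
\end{equation}

\textup{(iii)} Let $f$ be an extremizer and $g=s\wh f$. Then $f$ and $g$ vanish
on $\{0\}\cup\supp\mu$. If $\mu_{\delta}$ is the restriction of $\mu$ to
$\{|x|\le a+\delta\}$, $\delta>0$, then
\begin{equation}\label{key}
\int\bigl(1-\cos2\pi\langle t,\xi\rangle\bigr)
\bigl(1-s\wh{\mu_{\delta}}(\xi)\bigr)g(\xi)\,d\xi\le0,\quad|t|\le\delta.
\end{equation}
\end{thm}

\begin{proof}
We treat the three parts in turn.

\subsection*{Proof of \eqref{quad}}
We begin with a slowly decaying eigenfunction that is positive on $E$; similar
functions appear in \cite{GOR21,Xu26}. Let $p(x)=(1+|x|^{2})^{-(d+1)/2}$, so
that $\wh p$ is a multiple of $e^{-2\pi|x|}$. Let $G(x)=e^{-\pi\sigma|x|^{2}}$,
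where $\sigma>0$ is so small that $G>\wh G$ on $E$. For large $M$, the function
\[
W=p+s\wh p+M(G+s\wh G)
\]
is positive on $E$. Also $\wh W=sW$ and $W(x)\sim|x|^{-d-1}$ as $|x|\to\infty$.

Let $X$ be the real linear span of $W$ and of the real even Schwartz functions
$h$ with $\wh h=sh$. We claim that
\begin{equation}\label{pos}
h\in X,\quad h\ge0\ \text{on}\ E\quad\Longrightarrow\quad sh(0)\ge0.
\end{equation}
Otherwise $h+\varepsilon W$ is admissible for small $\varepsilon>0$. It is
strictly positive on $E$, and hence on $\{|x|\ge a'\}$ for some $a'<a$. This
contradicts the definition of $a$.

By \eqref{pos}, $L(h|_{E})=sh(0)$ is a well-defined positive functional on
$X|_{E}$. Let $V$ be the space of real continuous functions $F$ on $E$ for which
$F/W$ is bounded. Each element of $V$ is majorized by an element of $X|_{E}$. By
M.~Riesz's extension theorem (see, e.g., \cite[Chap.~1]{Sc17}), $L$ extends to a
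positive linear functional on $V$. On compactly supported functions it is given
by a Radon measure $\mu\ge0$.

Take continuous compactly supported functions $0\le\chi_{n}\le1$ with
$\chi_{n}(x)=1$ for $|x|\le n$. Since $L(\chi_{n}W)\le L(W)$, we have
$\int W\,d\mu<\infty$. If $F\in V$ and $F=o(W)$ at infinity, then
$|F-\chi_{n}F|\le\varepsilon_{n}W$ with $\varepsilon_{n}\to0$. Hence
\[
L(F)=\lim_{n\to\infty}L(\chi_{n}F)=\int F\,d\mu.
\]
The choice $F=h+s\wh h$ gives \eqref{quad}. Averaging $\mu$ over $O(d)$
preserves this identity.

\subsection*{Proof of \eqref{quad-ineq}}
Take an even $\eta\in C_{c}^{\infty}(\R^{d})$ with $\eta\ge0$, $\wh\eta\ge0$,
and $\int\eta=1$, and let
$\eta_{\varepsilon}(x)=\varepsilon^{-d}\eta(x/\varepsilon)$,
$0<\varepsilon\le1$. The functions
\[
h_{\varepsilon}=(h*\eta_{\varepsilon})\,\wh{\eta_{\varepsilon}},\qquad
s\wh{h_{\varepsilon}}=(s\wh h\,\wh{\eta_{\varepsilon}})*\eta_{\varepsilon}
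\]
belong to the Schwartz class, are uniformly bounded, and are nonnegative outside
a ball independent of $\varepsilon$. They converge pointwise to $h$ and
$s\wh h$. Thus \eqref{quad-ineq} follows from \eqref{quad} and Fatou's lemma.

\subsection*{Proof of \eqref{key}}
By \eqref{quad-ineq},
\[
0\le\int(f+g)\,d\mu\le sf(0)+\wh f(0)\le0.
\]
Since $f,g\ge0$ on $E$ and $sf(0),\wh f(0)\le0$, both $f$ and $g$ vanish on
$\{0\}\cup\supp\mu$.

As in \cite{BCK10}, consider $h=f+T^{t}f$. Then
$s\wh h(\xi)=(1+\cos2\pi\langle t,\xi\rangle)g(\xi)$, so
$h\in\mathcal{E}_{s}(\R^{d})$, and \eqref{quad-ineq} becomes
$\int T^{t}f\,d\mu\le sf(t)$. For $|t|\le\delta$ and $|x|>a+\delta$, we have
$T^{t}f(x)\ge0$. Therefore,
\[
\int(T^{t}f-f)\,d\mu_{\delta}=\int T^{t}f\,d\mu_{\delta}\le sf(t)-sf(0).
\]
Since $f=s\wh g$, the left-hand side equals $-sD_{\wh{\mu_{\delta}}g}(t)$ and
the right-hand side equals $-D_{g}(t)$. This is \eqref{key}.
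\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-C2}]
For $d\ge2$, the Fourier transform of the uniform measure on a sphere tends to
zero at infinity. The measure $\mu_{1}$ is finite, $O(d)$-invariant, and
supported in $E$. By dominated convergence, $\wh{\mu_{1}}(\xi)\to0$ as
$|\xi|\to\infty$. Hence $q=(1-s\wh{\mu_{1}})g$ satisfies $q\ge g/2\ge0$ outside
a ball. By \eqref{key} and Lemma~\ref{lem-logan}, $|\xi|^{2}g\in L^{1}(\R^{d})$,
and so $f=s\wh g\in C^{2}(\R^{d})$. The same argument for the extremizer $g$
gives $|x|^{2}f\in L^{1}(\R^{d})$.
\end{proof}

\section{Moment inequalities on the line}\label{sec-mom}

From now on $d=1$, $s=+1$, $a=A_{+}(1)$, and
\[
u(\xi)=1-\cos2\pi a\xi=2\sin^{2}\pi a\xi.
\]
Let $f$ be an extremizer and $g=\wh f$. We know that $f(0)=g(0)=0$. Also
$f(a)=0$, because $f$ is continuous and $r(f)=a>0$. Thus
\begin{equation}\label{orth}
\int f=\int g=\int ug=0,\qquad\|g\|_{\infty}\le\|f\|_{1}=2\int_{-a}^{a}f_{-}.
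\end{equation}

For $f=\wh f$, the next lemma is contained in \cite[Sec.~2.1]{GOR21}. We need it
for all extremizers.

\begin{lem}\label{lem-m1}
Let $f$ be an extremizer and $g=\wh f$. If $\xi^{2}g\in L^{1}(\R)$, then
$\int\xi^{2}g>0$.
\end{lem}

\begin{proof}
Suppose that $\int\xi^{2}g\le0$. The function
$\rho(\theta)=\cos\theta-1+\theta^{2}/2$ satisfies
$0\le\rho(\theta)\le\theta^{4}/24$. Since $\int g=0$ and $g\ge0$ outside
$[-a,a]$,
\[
f(x)\ge\int\rho(2\pi x\xi)g(\xi)\,d\xi
\ge-\frac{(2\pi x)^{4}}{24}\,\frac{2a^{5}}{5}\,\|g\|_{\infty}.
\]
Now \eqref{orth} and \eqref{a-bound} give
\[
\|g\|_{\infty}\le\frac{(2\pi)^{4}}{12}\Bigl(\frac{2a^{5}}{5}\Bigr)^{2}
\|g\|_{\infty}\le0.13\,\|g\|_{\infty},
\]
which is impossible as $g\ne0$.
\end{proof}

The second inequality is more delicate, since the weight $u$ vanishes on
$a^{-1}\Z$. If $f$ were nonpositive on $[-a,a]$, it would follow at once from
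$(\xi^{2}-a^{2})uf\ge0$. We show instead that $f_{+}$ would have to be small on
$[-a,a]$, and finish with a rearrangement estimate of the kind used in
\cite{GOS17}.

\begin{lem}\label{lem-m2}
Let $f=\wh f$ be an extremizer. If $\xi^{2}uf\in L^{1}(\R)$, then
$\int\xi^{2}uf>0$.
\end{lem}

\begin{proof}
Suppose that $\int\xi^{2}uf\le0$. Normalize $f$ by $\max f_{-}=1$ and put
\[
\varphi(y)=f_{-}(ay),\quad\psi(y)=f_{+}(ay),\quad0\le y\le1,\qquad
m=\int_{0}^{1}y^{4}\varphi(y)\,dy.
\]
Let $\Theta=2\pi a^{2}$. By \eqref{a-bound}, $\Theta^{2}<5.12$. By \eqref{orth},
$1\le\|f\|_{\infty}\le4a\int_{0}^{1}\varphi$, and so
\begin{equation}\label{phi-low}
0\le\varphi\le1,\qquad\int_{0}^{1}\varphi(y)\,dy\ge\frac{5}{12}.
\end{equation}

We first estimate $\psi$. For $0\le z\le1$, consider the even kernel
\[
K_{z}(\theta)=1-\cos z\theta
-z^{2}(1-\cos\theta)\Bigl(1-\frac{\theta^{2}}{4\pi^{2}}\Bigr).
\]
It is nonnegative. This is clear for $\theta\ge2\pi$, and for
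$0\le\theta\le2\pi$ it follows from $\sin(z\theta/2)\ge z\sin(\theta/2)\ge0$.
The function $1-\cos z\theta-z^{2}(1-\cos\theta)$ vanishes at $0$ together with
its derivative, and its second derivative is
\[
2z^{2}\sin\frac{(1+z)\theta}{2}\,\sin\frac{(1-z)\theta}{2}
\le\frac{z^{2}(1-z^{2})\theta^{2}}{2}.
\]
Hence
\[
0\le K_{z}(\theta)\le\frac{z^{2}(1-z^{2})\theta^{4}}{24}
+\frac{z^{2}\theta^{4}}{8\pi^{2}}\le\frac{z^{2}(4-3z^{2})\theta^{4}}{72}.
\]
By \eqref{orth} and our assumption,
\[
\int K_{z}(2\pi a\xi)f(\xi)\,d\xi=-f(az)+z^{2}a^{2}\int\xi^{2}uf\le-f(az).
\]
Consequently,
\begin{equation}\label{psi-up}
\psi(z)\le2a\int_{0}^{1}K_{z}(\Theta y)\varphi(y)\,dy
\le\frac{2a\Theta^{4}}{72}\,z^{2}(4-3z^{2})\,m\le0.44\,z^{2}(4-3z^{2})\,m.
\end{equation}

Next, $\int(\xi^{2}-a^{2})uf\le0$, and the integrand is nonnegative for
$|\xi|\ge a$. Therefore,
\[
\int_{0}^{1}(1-y^{2})(1-\cos\Theta y)\varphi(y)\,dy\le
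\int_{0}^{1}(1-y^{2})(1-\cos\Theta y)\psi(y)\,dy.
\]
On $(0,1]$ the ratio $2(1-\cos\Theta y)/(\Theta y)^{2}$ lies between
$1-\Theta^{2}/12>0.57$ and $1$. Since
$\int_{0}^{1}y^{4}(1-y^{2})(4-3y^{2})\,dy=2/15$, estimate \eqref{psi-up} yields
\[
\int_{0}^{1}y^{2}(1-y^{2})\varphi(y)\,dy
\le\frac{0.44}{0.57}\cdot\frac{2}{15}\,m\le\frac{m}{9}.
\]
In other words, $\int_{0}^{1}(9y^{2}-10y^{4})\varphi(y)\,dy\le0$. With
$P(y)=1-9y^{2}+10y^{4}$, we get
\[
\int_{0}^{1}\varphi\le\int_{0}^{1}P\varphi\le\int_{0}^{1}P_{+}.
\]
We have $P(0)=1$, $P(3/8)<0$, $P(7/8)<0$, and $P(1)=2$. Thus
$P(y)=(1-y^{2}/y_{1}^{2})(1-y^{2}/y_{2}^{2})$ with $0<y_{1}<3/8$ and
$7/8<y_{2}<1$. On $[0,y_{1}]$ we have $P(y)\le1-y^{2}/y_{1}^{2}$, and on
$[y_{2},1]$ the polynomial $P$ is convex. It follows that
\[
\int_{0}^{1}P_{+}\le\frac{2y_{1}}{3}+(1-y_{2})<\frac38<\frac{5}{12},
\]
in contradiction with \eqref{phi-low}.
\end{proof}

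\section{The quadrature measure on the line}\label{sec-mu}

Fix a measure $\mu$ as in Theorem~\ref{thm-quad}. It is even.

\begin{thm}\label{thm-mu}
One has
\begin{equation}\label{atoms}
\mu(\{a\})=\mu(\{-a\})=\tfrac12.
\end{equation}
The restriction $\nu$ of $\mu$ to $\{|x|>a\}$ satisfies $a\in\supp\nu$ and
\begin{equation}\label{holder}
\nu(I)\le36\,t^{2/3}
\end{equation}
for every closed interval $I$ of length $t\in(0,a]$.
\end{thm}

\begin{proof}
Let $w=\mu(\{a\})$. Our test functions are built from the coefficients of the
Jackson kernel. For $N\in\N$, put
\[
b_{j}=(N-|j|)_{+},\qquad S=\sum_{j\in\Z}b_{j}^{2}=\frac{N(2N^{2}+1)}{3},\qquad
\lambda_{k}=\frac1S\sum_{j\in\Z}b_{j}b_{j+k}.
\]
Then $\lambda_{k}=\lambda_{-k}\ge0$, $\lambda_{0}=1$, and
\[
1-\lambda_{1}=\frac{1}{2S}\sum_{j}(b_{j+1}-b_{j})^{2}=\frac NS
\le\frac{3}{2N^{2}},\qquad\sum_{k}\lambda_{k}=\frac{N^{4}}{S}\le\frac{3N}{2}.
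\]
For $0<t\le a$, let
\[
H(x)=\sum_{k}\lambda_{k}\Bigl(1-\frac{|x-ka|}{t}\Bigr)_{+},\qquad
\wh H(\xi)=\frac tS\,\Bigl|\sum_{j}b_{j}e^{2\pi ija\xi}\Bigr|^{2}
\Bigl(\frac{\sin\pi t\xi}{\pi t\xi}\Bigr)^{2}.
\]
Both functions are nonnegative and integrable, so $H\in\mathcal{E}_{+}(\R)$.
Moreover,
\[
H(0)=1,\qquad H(\pm a)=\lambda_{1},\qquad\wh H(0)\le3Nt/2.
\]

\subsection*{Proof of \eqref{atoms}}
Inequality \eqref{quad-ineq} for $H$ gives $2w\lambda_{1}\le1+3Nt/2$. Letting
$t\to0$ and then $N\to\infty$, we obtain $w\le1/2$.

Now take an extremizer $f=\wh f$, and suppose that $w<1/2$. For small $\delta$
the total mass of $\mu_{\delta}$ is less than $1$, so $1-\wh{\mu_{\delta}}$ is
bounded below by a positive constant. By \eqref{key} and Lemma~\ref{lem-logan},
\[
\xi^{2}f\in L^{1}(\R),\qquad\int\xi^{2}(1-\wh{\mu_{\delta}})f\le0.
\]
As $\delta\to0$, the functions $\wh{\mu_{\delta}}$ converge uniformly to
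$2w(1-u)$. Hence
\[
(1-2w)\int\xi^{2}f+2w\int\xi^{2}uf\le0.
\]
This contradicts Lemmas~\ref{lem-m1} and~\ref{lem-m2}. Thus $w=1/2$.

If $a\notin\supp\nu$, then $1-\wh{\mu_{\delta}}=u$ for small $\delta$. In this
case \eqref{key} and Lemma~\ref{lem-logan} give $\xi^{2}uf\in L^{1}(\R)$ and
$\int\xi^{2}uf\le0$, contrary to Lemma~\ref{lem-m2}. So $a\in\supp\nu$.

\subsection*{Proof of \eqref{holder}}
Let $y$ be the midpoint of $I$ and $h=H+T^{y}H$. Then $h\ge0$ on $\R$,
$h\ge1/4$ on $I$, and $0\le\wh h\le2\wh H$. By \eqref{quad-ineq} and
\eqref{atoms},
\[
\frac{\nu(I)}{4}\le\int h\,d\nu\le h(0)-h(a)+\wh h(0)
=\int u\wh h+\wh h(0)\le2(1-\lambda_{1})+3Nt.
\]
Thus $\nu(I)\le12(N^{-2}+Nt)$. It remains to choose an integer
$N\in[t^{-1/3},2t^{-1/3}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-zeros}]
Let $Z=\supp\mu=\supp\nu$. All extremizers vanish on $Z$ by
Theorem~\ref{thm-quad}~(iii). By \eqref{holder}, $\nu$ has no atoms, so $Z$ is
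perfect. Part (i) follows from \eqref{holder} and the mass distribution
principle.

To prove (ii), take a smooth even $\eta\ge0$ supported in
$[-\varepsilon,\varepsilon]$ with $\int\eta=1$. Let $|y|>\varepsilon$ and
$\dist(y,Z)>\varepsilon$. Then $h=T^{y}\eta$ vanishes on $\{0\}\cup Z$, and
\eqref{quad} gives
\[
\int\cos(2\pi y\xi)\,\wh\eta(\xi)\,d\nu(\xi)=1-\wh\eta(a)\cos2\pi ay
\ge1-|\wh\eta(a)|>0.
\]
The left-hand side is the Fourier transform of a finite signed measure without
atoms. By Wiener's theorem, its mean square over $[-R,R]$ tends to zero as
$R\to\infty$. Chebyshev's inequality completes the proof.
\end{proof}

\section{Singularities of extremizers on the line}\label{sec-sing}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $f$ be any extremizer, $g=\wh f$, and $0<t\le a$. In the notation
\eqref{def-Psi}, put $\Psi=\Psi_{g}$ and $\Phi=\Psi_{ug}$. We derive estimates
that control each of these functions by the other, and then iterate them.

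\subsection*{Basic estimates}
By Theorem~\ref{thm-mu}, the functions $1-\wh{\mu_{t}}$ and $u$ differ by at
most $72\,t^{2/3}$. Hence \eqref{key} with $\delta=t$ gives
\begin{equation}\label{E0}
D_{ug}(t)\le Ct^{2/3}\Psi(t).
\end{equation}
By Lemma~\ref{lem-tail}~(i),
\begin{equation}\label{E1}
\Phi(t)\le C\bigl(t^{2}+t^{2/3}\Psi(t)\bigr).
\end{equation}

Set
\[
Q(x)=f(x+a)-f(x)=\wh q(x),\qquad q(\xi)=(e^{-2\pi ia\xi}-1)g(\xi).
\]
Then $Q(0)=0$ and $|q|=\sqrt{2u}\,|g|$. By the Cauchy--Schwarz inequality and
\eqref{Psi-easy},
\begin{equation}\label{E2}
\int_{|\xi|\ge R}|q|\le\sqrt{2\Phi(1/R)\Psi(1/R)}.
\end{equation}
Since $f(a+t)\ge0$, we have
\begin{equation}\label{DQ}
D_{g}(t)=-f(t)\le Q(t),\quad\text{with equality if }a+t\in Z.
\end{equation}
Using Lemma~\ref{lem-tail}~(i) again, we get
\begin{equation}\label{E3}
\Psi(t)\le C\Bigl(t^{2}+\max_{0\le\tau\le t}Q(\tau)\Bigr).
\end{equation}

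\subsection*{Iteration and proof of part~(ii)}
Suppose that $\Psi(t)=O(t^{\gamma})$ for some $\gamma\in[0,1]$. Then \eqref{E1}
and \eqref{E2} give
\begin{equation}\label{step}
\Phi(t)=O(t^{\gamma+2/3}),\qquad\int_{|\xi|\ge R}|q|=O(R^{-\gamma-1/3}).
\end{equation}
If $\gamma<2/3$, then $Q(t)=O(t^{\gamma+1/3})$ by Lemma~\ref{lem-tail}~(ii), and
$\Psi(t)=O(t^{\gamma+1/3})$ by \eqref{E3}.

The function $\Psi$ is bounded. Taking successively $\gamma=0$, $1/3$, and
$1/2$, we arrive at $\Psi(t)=O(t^{5/6})$. For $\gamma=5/6$, \eqref{step} and
Lemma~\ref{lem-tail}~(ii) show that $Q\in C^{1}(\R)$. In particular,
$Q(t)=O(t)$. Using \eqref{E3} and then \eqref{step} with $\gamma=1$, we obtain
\begin{equation}\label{final}
\Psi(t)=O(t),\qquad\Phi(t)=O(t^{5/3}),\qquad Q(t)=ct+O(t^{4/3}),
\end{equation}
where $c=Q'(0)$. Since $|T^{t}f(x)-f(x)|\le D_{|g|}(t)\le2\pi^{2}\Psi(t)$,
estimate \eqref{zyg} follows. Part~(ii) is proved.

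\subsection*{Positivity of $c$}
Suppose that $c\le0$. Then $\Psi(t)=O(t^{4/3})$ by \eqref{final} and \eqref{E3},
and $\Phi(t)=O(t^{2})$ by \eqref{E1}. In view of \eqref{Psi-easy}, this means
that $B=\int\xi^{2}u|g|<\infty$. By \eqref{exp} and the Cauchy--Schwarz
inequality,
\begin{align*}
Q(t)\le Q(t)-ct&=\int\bigl(e^{-2\pi it\xi}-1+2\pi it\xi\bigr)q(\xi)\,d\xi\\
&\le Ct\int|\xi|\sqrt{u(\xi)}\,\min\{1,t|\xi|\}\,|g(\xi)|\,d\xi
\le Ct\sqrt{B\Psi(t)}.
\end{align*}
Now \eqref{E3} gives $\Psi(t)\le C\bigl(t^{2}+t\sqrt{\Psi(t)}\bigr)$, that is,
$\Psi(t)=O(t^{2})$. Therefore, $\xi^{2}g\in L^{1}(\R)$ and $f\in C^{2}(\R)$.

By \eqref{E0}, $D_{ug}(t)\le Ct^{8/3}$, and Lemma~\ref{lem-logan} implies
$\int\xi^{2}ug\le0$. By Theorem~\ref{thm-zeros}, the point $a$ is a limit point
of zeros of $f$. Applying Rolle's theorem twice, we find that
\[
0=f''(a)=-4\pi^{2}\int\xi^{2}(1-u)g.
\]
Hence $\int\xi^{2}g=\int\xi^{2}ug\le0$, which contradicts Lemma~\ref{lem-m1}.
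Thus $c>0$.

\subsection*{Proof of \eqref{corner}}
There is a sequence $t_{j}\to0+$ with $a+t_{j}\in Z$. By \eqref{DQ} and
\eqref{final},
\begin{equation}\label{at0}
\limsup_{t\to0+}\frac{-f(t)}{t}=c.
\end{equation}
For $k\in\Z$, the function $f(x+ka)-f(x)$ is a finite linear combination of
translates of $Q$, so it belongs to $C^{1}(\R)$. Since $f$ is even and $f(0)=0$,
\[
2f(ka)-f(ka+t)-f(ka-t)=-2f(t)+o(t).
\]
Together with \eqref{at0}, this proves \eqref{corner}. At a point of
differentiability the quotient in \eqref{corner} would tend to zero. Part~(i) is
proved.

\subsection*{Proof of \eqref{tails}}
The Fourier transform maps the set of extremizers onto itself, so it suffices to
prove part~(iii) for $g$. Both upper bounds in \eqref{tails} follow from
\eqref{final} and \eqref{Psi-easy}. By Lemma~\ref{lem-tail}~(ii),
$|\xi|^{\beta}g\in L^{1}(\R)$ for $0\le\beta<1$.

If $\int_{|\xi|\ge R}|g|=o(1/R)$, then $\Psi(t)=o(t)$ by \eqref{def-Psi}. This
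gives $f(t)=-D_{g}(t)=o(t)$, contrary to \eqref{at0}. So the upper limit in
\eqref{tails} is positive. Finally,
$R\int_{|\xi|\ge R}|g|\le\int_{|\xi|\ge R}|\xi|^{\beta}|g|$ for $\beta\ge1$ and
$R\ge1$, and hence $|\xi|^{\beta}g\notin L^{1}(\R)$ for such $\beta$.
\end{proof}

\end{document}
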